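\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Occ}{\mathcal{O}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\underline{\textsc{STEP #1}:} \emph{#2.}}

\title{\bf Sharp noise instability in Boolean percolation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
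Let $f_L$ be the crossing indicator of a square of side $2L$ in the critical planar Poisson Boolean model with unit discs. Bhattacharjee, Peccati and Yogeshwaran (2024) showed that, under the Ornstein-Uhlenbeck dynamics, $f_L$ ceases to be stable at the time-scale $1/(L^2\alpha_4(L))$, where $\alpha_4$ is the $4$-arm probability. We give a short proof of this theorem. Beyond general facts on Poisson processes, it uses only the box-crossing property. The main step is a gluing inequality, obtained by conditioning on one occupied cluster and then placing circuits at deterministic locations. We need no fences, lowest crossings or interface explorations, and no estimates on $3$-arm or $5$-arm events.
\end{abstract}

\noindent{\bf AMS 2020 Classification:} 60K35, 60D05, 60G55, 82B43, 82C43.

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview}

In this paper we revisit the question of how much noise it takes to change a crossing event in critical continuum percolation. For a locally finite set $\mu\subset\R^2$, let $\Occ(\mu)$ be the union of the closed unit discs centred at its points. Let $\eta$ be a stationary Poisson process whose intensity $\lambda=\lambda_c$ is critical for the existence of an unbounded component of $\Occ=\Occ(\eta)$. We call $\Occ$ the {\bf occupied region} and its complement the {\bf vacant region}. Put $W_L=[-L,L]^2$. Let $f_L=1$ if $W_L$ has an occupied left-right (L-R) crossing, and $f_L=-1$ otherwise.

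The state $\eta^t$ of the {\bf Ornstein-Uhlenbeck dynamics} at time $t$ is obtained by keeping each point of $\eta$ independently with probability $e^{-t}$ and adding an independent Poisson process of intensity $(1-e^{-t})\lambda$. The {\bf $4$-arm probability} $\alpha_4(L)$ is the probability that four paths, alternately occupied and vacant, cross the annulus between $\partial W_1$ and $\partial W_L$.

\begin{theorem}[Sharp noise instability]\label{t:main}
In the critical Boolean model with unit discs, the following hold.
\begin{enumerate}[\rm (i)]
\item If $t_LL^2\alpha_4(L)\to0$ as $L\to\infty$, then $\P\{f_L(\eta)\ne f_L(\eta^{t_L})\}\to0$.
\item There is $c>0$ such that, for all large $L$ and all $t>0$,
\[
\P\{f_L(\eta)\ne f_L(\eta^{t})\}\ge c\min\{1,\,tL^2\alpha_4(L)\}.
\]
In particular, $\liminf_{L\to\infty}\P\{f_L(\eta)\ne f_L(\eta^{t_L})\}\ge c$ if $t_LL^2\alpha_4(L)\to\infty$.
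\end{enumerate}
\end{theorem}

This is the theorem of Bhattacharjee, Peccati and Yogeshwaran \cite[Theorem 1.2]{BPY}, with the second half in quantitative form. The subject goes back to \cite{BKS}, and the sharp time-scale for lattice percolation was identified in \cite{GPS}. Non-sharp noise sensitivity of the Boolean model was proved in \cite{ABGM,LPY}.

\subsection{Earlier proofs and the present approach}

The proof in \cite{BPY} applies the second moment method to a spectral point process, following the discrete strategy of \cite{GPS}. Most of the effort goes into {\bf quasi-multiplicativity} of the $4$-arm and half-plane $3$-arm probabilities, for which Kesten's fences and lowest crossings \cite{Kes} are carried over to the continuum. That proof also computes the half-plane $3$-arm exponent, and it imports from \cite{MS} a lower bound on $4$-arm probabilities that rests on $5$-arm events.

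Recently, Gassmann, Manolescu and Mohanarangan \cite{GMM} found a general proof of arm separation, based on successive interface explorations and an induction over the arms. They indicate that it can be adapted to the Boolean model. This would replace the fences of \cite{BPY}, but the gluing and the exponent estimates would still be required.

We prove a single one-sided gluing inequality (Proposition \ref{p:glue}) and show that it suffices. Three observations keep the argument short.

\begin{itemize}
\item[--] \emph{Vacant arms need not be located.} It is enough that each occupied cluster has one endpoint which the other large occupied clusters avoid. This follows in a few lines from the Mecke formula and the one-arm bound (Lemma \ref{l:tips}).
\item[--] \emph{One deterministic construction does all the gluing.} We enclose the inner and outer configurations by vacant walls, leave small gates at those endpoints, and join the gates by occupied wires. The construction spans any number of scales, so no separate extension lemmas are needed.
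\item[--] \emph{Pivotal points near $\partial W_L$ need not be counted.} With high probability, $f_L$ agrees with the crossing indicator of a slightly smaller square (Proposition \ref{p:window}). This removes the half-plane arm events.
\end{itemize}

\begin{remark}
Several ingredients are borrowed.
\begin{enumerate}[(i)]
\item The second moment scheme is that of \cite{GPS,BPY}. We express it through a variance inequality of Houdr\'e and P\'erez-Abreu \cite{HP}; see also \cite{LP11}.
\item Applying the FKG inequality with opposite orders in two regions is Kesten's device \cite[Lem.\ 3]{Kes}. Our choice of optimal scales is a condensed form of his iteration. Viewing four arms as two distinct clusters is common, for instance in the separation results for loop soups in \cite{GNQ}.
\item The proof of \eqref{e:many} adapts an argument of Duminil-Copin and Tassion \cite{DT}.
\item An estimate like Proposition \ref{p:window} appears in \cite[Section 2.3]{MS}, where it is derived from a separation property. We count clusters instead, in the spirit of the classical treatment of half-plane exponents \cite{Wer}.
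\end{enumerate}
We neither use nor reprove the other results of \cite{BPY}, namely the theory of spectral point processes, the full quasi-multiplicativity theorem and the theorem on Voronoi percolation.
\end{remark}

Section \ref{s:prelim} lists the standard results that we use. In Section \ref{ss:main} we state three geometric estimates and deduce Theorem \ref{t:main} from them. They are proved in Sections \ref{ss:glue}--\ref{ss:window}.

\section{Preliminaries}\label{s:prelim}

We identify configurations with sets, and $\R^2$ with $\mathbb{C}$. The open and closed discs of centre $x$ and radius $r$ are $B(x,r)$ and $\bar B(x,r)$. We put $B_r=B(0,r)$ and $\Ann(r,R)=\{r\le|z|\le R\}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to absolute positive constants.

\subsection{Poisson processes}

For a function $F$ of configurations, let $D_xF(\mu)=F(\mu\cup\{x\})-F(\mu)$. We use four classical facts.

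\begin{itemize}
\item[--] {\bf Mecke formula} \cite[Ch.\ 4]{LP17}. For measurable $h\ge0$,
\[
\E\sum_{\xi\subseteq\eta\text{ finite}}h(\xi,\eta\setminus\xi)=\sum_{k\ge0}\frac{\lambda^k}{k!}\int\E\,h(\{x_1,\dots,x_k\},\eta)\,\md x_1\cdots\md x_k .
\]
\item[--] {\bf Fock space identity} \cite[Theorem 18.6]{LP17}. If $G$ is a bounded function of a Poisson process with $\sigma$-finite intensity measure $\nu$, then
\[
\E[G^2]=\sum_{k\ge0}g_k,\qquad g_k=\frac1{k!}\int(\E\,D_{x_1}\cdots D_{x_k}G)^2\,\md\nu^k .
\]
\item[--] {\bf FKG inequality} \cite[Theorem 20.4]{LP17}. Two increasing events of a Poisson process are positively correlated, and so are two decreasing events.
\item[--] {\bf BK inequality} \cite{vdB}. Let $H,H'$ be increasing events depending on a bounded region. Let $H\circ H'$ be the event that $\eta$ has two disjoint subsets, one in $H$ and one in $H'$. Then $\P(H\circ H')\le\P(H)\P(H')$.
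\end{itemize}

Let $q:\R^2\to[0,1]$ be measurable. Let $\zeta,\chi,\chi'$ be independent Poisson processes with intensities $(1-q)\lambda$, $q\lambda$ and $q\lambda$, and set
\[
v(q)=\E\Var\big(f_L(\zeta\cup\chi)\mid\zeta\big)=2\,\P\{f_L(\zeta\cup\chi)\ne f_L(\zeta\cup\chi')\}.
\]
In particular, $v(1-e^{-t})=2\,\P\{f_L(\eta)\ne f_L(\eta^t)\}$.

\begin{lemma}\label{l:var}
The quantity $v(q)$ is nondecreasing in $q$, and $M_1(q)-\frac12M_2(q)\le v(q)\le M_1(q)$, where
\begin{align*}
M_1(q)&=\lambda\int\E[(D_xf_L(\eta))^2]\,q(x)\,\md x,\\
M_2(q)&=\lambda^2\iint\E[(D_xD_yf_L(\eta))^2]\,q(x)q(y)\,\md x\,\md y .
\end{align*}
\end{lemma}

\begin{proof}
Lowering $q$ amounts to conditioning also on a thinning of $\chi$, which cannot increase the expected conditional variance. Next, fix $\zeta$, and let $G=f_L(\zeta\cup\chi)$ and $\md\nu=\lambda q\,\md x$. The Fock space identity for $G$, $D_xG$ and $D_xD_yG$ gives
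\[
\Var G=\sum_{k\ge1}g_k,\quad\int\E[(D_xG)^2]\,\md\nu=\sum_{k\ge1}kg_k,\quad\int\E[(D_xD_yG)^2]\,\md\nu^2=\sum_{k\ge1}k(k-1)g_k .
\]
Use $k-\binom k2\le1\le k$, and average over $\zeta$.
\end{proof}

The next lemma allows us to condition on a cluster. Let $\mathcal F$ be a measurable family of finite subsets of $\R^2$, and attach measurably to each $\xi\in\mathcal F$ a compact set $Z(\xi)$. Call $\xi\subseteq\eta$ a {\bf block} if $\xi\in\mathcal F$ and $\eta\setminus\xi$ has no point in $Z(\xi)$.

\begin{lemma}\label{l:block}
If $\eta'$ is an independent copy of $\eta$ and $h\ge0$ is measurable, then
\[
\E\sum_{\xi\text{ block}}h(\xi,\eta\setminus\xi)=\E\sum_{\xi\text{ block}}h(\xi,\eta'\setminus Z(\xi)).
\]
\end{lemma}

\begin{proof}
Apply the Mecke formula to each side. In both cases the integrand at $\xi=\{x_1,\dots,x_k\}$ equals $\one_{\mathcal F}(\xi)\,e^{-\lambda|Z(\xi)|}\,\E\,h(\xi,\eta\setminus Z(\xi))$.
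\end{proof}

\subsection{Crossing estimates}

By planar duality, a rectangle has either an occupied L-R crossing or a vacant top-bottom crossing, but not both. Our only input on the critical model is the {\bf RSW bound} \cite[Theorem 1.1(ii)]{ATT}: for each $\kappa>0$ there is $c(\kappa)>0$ such that, for all $L\ge1$,
\[
c(\kappa)\le\P\big([0,\kappa L]\times[0,L]\text{ has an occupied L-R crossing}\big)\le1-c(\kappa).
\]
With the FKG inequality, it gives $c_0\in(0,1)$ such that, for $u\ge1$ and either type (occupied or vacant),
\begin{equation}\label{e:circuit}
\P\big(\text{a circuit of this type in }B_{2u}\setminus\bar B_u\text{ surrounds }\bar B_u\big)\ge c_0 .
\end{equation}
Vacant circuits in every second dyadic annulus occur independently. Hence there is $\theta>0$ such that
\begin{equation}\label{e:onearm}
\P\big(\text{an occupied path crosses }\Ann(r,R)\big)\lesssim(r/R)^\theta,\qquad1\le r<R .
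\end{equation}

Let $A$ be a closed rectangle, or an annulus $\Ann(r,R)$ with $r>1$ and $R>r+2$. A {\bf cluster of $A$} is a component of $\Occ\cap A$. Let $N_A$ be the number of clusters that cross $A$, from left to right or from one boundary circle to the other. The intersection of a unit disc with $A$ is connected, so different clusters use disjoint sets of Poisson points. The BK inequality gives $\P(N_A\ge k)\le\P(N_A\ge1)^k$, and therefore
\begin{equation}\label{e:count}
\E N_A\le1/\P(N_A=0).
\end{equation}

\section{Sharp noise instability}

\subsection{Three geometric estimates --- proof of Theorem \ref{t:main}}\label{ss:main}

Let $B=B(x,r)$ have its closure in the interior of $W_L$. We call $B$ {\bf pivotal} if $\Occ\cup\bar B$ contains an L-R crossing of $W_L$ and $\Occ\setminus B$ does not. Equivalently, occupied paths in $W_L\setminus B$ join the left and right sides to $\partial B$, but not to each other. This event is determined by $\Occ\setminus B$, and it increases with $r$. We denote its probability by $p_x(r)$.

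An absolute constant $r_0\ge10$ will be fixed in Proposition \ref{p:glue}. Put $r_n=10^nr_0$, $a_0=1$ and
\[
a_n=\P\big(\text{at least two clusters of }\Ann(r_0,r_n)\text{ cross it}\big),\qquad n\ge1 .
\]
These events decrease with $n$. Define $m=m(L)$ by $r_{m+1}\le L/4<r_{m+2}$, so that $L/400<r_m\le L/40$. We always take $L$ so large that $m\ge3$. The following bounds are elementary:
\begin{align}
\alpha_4(r_n)\le a_n\quad\text{and}\quad p_x(r_0)&\le a_m&&\text{for }n\ge1,\ x\in W_{L/2},\label{e:easy}\\
\P(D_xf_L\ne0)&\le\alpha_4(\ell)&&\text{if }\ell>1,\ x+W_\ell\subseteq W_L,\label{e:point}\\
a_1\ge c_1\quad\text{and}\quad p_x(r_m)&\ge c_1&&\text{for }x\in W_{L/2},\label{e:start}
\end{align}
where $c_1>0$ does not depend on $r_0$.

For \eqref{e:easy}, note that the two vacant arms of a $4$-arm event separate the two occupied ones, and that the two occupied paths leaving a pivotal disc are not connected outside it. For \eqref{e:point}, if $D_xf_L\neq0$, then $\bar B(x,1)\subset x+W_1$ is joined to the left and right sides by occupied paths, and to the top and bottom by vacant paths. For \eqref{e:start}, take $r=r_0$ or $r=r_m$. Consider four rectangles of width $r/4$ along the coordinate half-axes from the centre, starting at distance $r/2$ and reaching the outer boundary. Ask for lengthwise occupied crossings of the horizontal ones and vacant crossings of the vertical ones. These four events are independent, and the RSW bound applies to each.

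We can now state the three estimates. Write $M_i=M_i(\one_{W_{L/2}})$ for $i=1,2$.

\begin{prop}[Gluing]\label{p:glue}
One can choose $r_0$ so that, for $x\in W_{L/2}$ and $1\le n\le m-2$,
\[
a_n\,p_x(r_{n+2})\lesssim p_x(r_0).
\]
\end{prop}

\begin{prop}[Pivotal discs]\label{p:piv}
For $r_0\le r\le L/40$,
\begin{equation}\label{e:many}
\int_{W_{L/3}}p_x(r)\,\md x\gtrsim r^2(L/r)^\theta .
\end{equation}
Moreover,
\begin{equation}\label{e:micro}
\int_{W_{L/3}}p_x(r_0)\,\md x\lesssim M_1 .
\end{equation}
\end{prop}

\begin{prop}[Shrinking the window]\label{p:window}
For $0<\ell\le L/10$,
\[
\P\{f_L(\eta)\ne f_{L-\ell}(\eta)\}\lesssim\ell/L .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
We estimate $M_1$ and $M_2$, and then apply Lemma \ref{l:var}.

\step1{The first moment} Integrate Proposition \ref{p:glue} over $W_{L/3}$ and use Proposition \ref{p:piv}. This gives
\begin{equation}\label{e:key}
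r_n^2a_n\lesssim(r_n/L)^\theta M_1,\qquad1\le n\le m-2 .
\end{equation}
Take $n=1$, take $n=m-2$, and sum over $n$. We obtain, respectively,
\begin{equation}\label{e:M1}
1\lesssim M_1,\qquad L^2\alpha_4(L)\le L^2a_{m-2}\lesssim M_1,\qquad\sum_{n=1}^{m-2}r_n^2a_n\lesssim M_1 .
\end{equation}

\step2{The second moment} Let $x,y\in W_{L/2}$, and suppose that $D_xD_yf_L(\eta)\ne0$. Then $B(x,r_0)$ is pivotal for $\eta$ or for $\eta\cup\{y\}$, and likewise with $x$ and $y$ exchanged. For $1\le n\le m-2$, this has two consequences for $\eta$ itself.
\begin{itemize}
\item[--] If $|x-y|\ge3r_n$, then each of $x+\Ann(r_0,r_n)$ and $y+\Ann(r_0,r_n)$ is crossed by two of its clusters.
\item[--] If $|x-y|<3r_{n+1}$, then $B(x,r_{n+2})$ is pivotal.
\end{itemize}
When both conditions hold, the three events depend on disjoint regions. Hence, by Proposition \ref{p:glue} and \eqref{e:easy},
\[
\P(D_xD_yf_L\ne0)\le a_n^2\,p_x(r_{n+2})\lesssim a_na_{m-2}\qquad\text{if }3r_n\le|x-y|<3r_{n+1}.
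\]
If $|x-y|<3r_1$, the probability is at most $p_x(r_3)\lesssim a_{m-2}$. If $|x-y|\ge3r_{m-1}$, it is at most $a_{m-2}^2$. Integrating and using \eqref{e:M1}, we find
\[
M_2\lesssim L^2a_{m-2}\Big(1+\sum_{n=1}^{m-2}r_n^2a_n+L^2a_{m-2}\Big)\lesssim M_1^2 .
\]

\step3{Proof of (ii)} Let $s=c\min\{t,1/M_1\}$. If $c$ is a small enough absolute constant, then $s\le1-e^{-t}$ and $sM_2\le M_1$. Lemma \ref{l:var} and \eqref{e:M1} yield
\[
2\,\P\{f_L(\eta)\ne f_L(\eta^t)\}\ge v(s\one_{W_{L/2}})\ge sM_1-\tfrac12s^2M_2\ge\tfrac12sM_1\gtrsim\min\{1,tL^2\alpha_4(L)\}.
\]

\step4{Proof of (i)} Fix $\varepsilon\in(0,1/20)$, put $\ell=\varepsilon L$, and let $L$ be so large that $\ell\ge r_1$. The largest $n\le m(2L)-2$ with $r_n\le\ell$ satisfies $r_n\asymp\ell$. Apply \eqref{e:key} to the window $W_{2L}$, and then use \eqref{e:point}:
\begin{equation}\label{e:regular}
\ell^2\alpha_4(\ell)\lesssim r_n^2a_n\lesssim\int_{W_L}\P(D_xf_{2L}\ne0)\,\md x\lesssim L^2\alpha_4(L).
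\end{equation}
Let $\tilde\eta$ agree with $\eta^t$ in $W_{L-\ell}$ and with $\eta$ elsewhere. Lemma \ref{l:var} with $q=(1-e^{-t})\one_{W_{L-\ell}}$, together with \eqref{e:point} and \eqref{e:regular}, gives
\[
\P\{f_L(\eta)\ne f_L(\tilde\eta)\}\lesssim tL^2\alpha_4(\ell)\lesssim\varepsilon^{-2}\,tL^2\alpha_4(L).
\]
Both $\tilde\eta$ and $\eta^t$ have the law of $\eta$, and $f_{L-2\ell}(\tilde\eta)=f_{L-2\ell}(\eta^t)$. So $\P\{f_L(\tilde\eta)\ne f_L(\eta^t)\}\lesssim\varepsilon$ by Proposition \ref{p:window}. Take $t=t_L$, let $L\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Gluing --- proof of Proposition \ref{p:glue}}\label{ss:glue}

In this section $r_0$ has not yet been fixed, and absolute constants do not depend on it. We write $p_k=p_x(r_k)$. The proposition follows from a version of it with error terms.

\begin{lemma}\label{l:glue}
There is an absolute constant $K_0\ge1$ with the following property. For every $\varepsilon>0$ there are $r_0\ge10$ and $c_\varepsilon>0$ such that, for $x\in W_{L/2}$, $j\ge1$ and $j+2\le k\le m$,
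\[
p_0\ge c_\varepsilon K_0^{\,j-k}\,(a_j-\varepsilon a_{j-1})_+\,(p_k-\varepsilon p_{k+1})_+ .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:glue}]
Let $K=\max\{K_0,1/c_1\}$ and $\varepsilon=1/(2K)$, and take $r_0$ from Lemma \ref{l:glue}. Choose $j\in\{1,\dots,n\}$ to maximize $K^ja_j$, and $k\in\{n+2,\dots,m\}$ to maximize $K^{-k}p_k$. Then $a_{j-1}\le Ka_j$ and $p_{k+1}\le Kp_k$. This follows from maximality, or from \eqref{e:start} when $j=1$ or $k=m$. Hence
\[
p_0\ge\frac{c_\varepsilon}4\,(K^ja_j)(K^{-k}p_k)\ge\frac{c_\varepsilon}{4K^2}\,a_np_{n+2}.\qedhere
\]
\end{proof}

\subsubsection{Isolated tips}

Let $0<\delta\le1/100$ and $\rho\ge\delta^{-3}$. The {\bf inner collar} at radius $\rho$ consists of the sets
\[
A=\Ann(\rho/4,\rho),\qquad A'=\Ann(\rho/4,(1-\delta^2)\rho),\qquad\Gamma=\partial B_{(1-\delta^2)\rho},
\]
and the {\bf outer collar} consists of
\[
A=\Ann(\rho,4\rho),\qquad A'=\Ann((1+\delta^2)\rho,4\rho),\qquad\Gamma=\partial B_{(1+\delta^2)\rho}.
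\]
In either case, the {\bf tip} of a crossing cluster of $A'$ is its point on $\Gamma$ with the least argument in $[0,2\pi)$. A tip $\tau$ is {\bf isolated} if no cluster of $A$, other than the one containing $\tau$, crosses either of the annuli
\begin{equation}\label{e:two}
\tau+\Ann(3\delta^2\rho,\delta\rho),\qquad\tau+\Ann(2\delta\rho,\rho/2).
\end{equation}
The collar is {\bf good} if all its tips are isolated. This event is determined by $\Occ\cap A$.

\begin{lemma}\label{l:tips}
For either collar, $\P(\text{the collar is not good})\lesssim\delta^\theta$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the nonempty finite sets $\xi$ whose discs all meet $A$ and for which $\Occ(\xi)\cap A$ is connected. Let $Z(\xi)$ be the closed $1$-neighbourhood of $\Occ(\xi)\cap A$. The blocks then correspond to the clusters of $A$, and a block $\xi$ determines the tips lying in its cluster. If such a tip is not isolated, then $\Occ(\eta\setminus\xi)$ crosses one of the annuli \eqref{e:two}.

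By Lemma \ref{l:block}, when bounding the expected number of such tips we may replace $\eta\setminus\xi$ by a subset of an independent copy of $\eta$. By \eqref{e:onearm}, this expected number is therefore $\lesssim\delta^\theta\,\E N_{A'}$. Finally, $\E N_{A'}\le1/c_0$ by \eqref{e:circuit} and \eqref{e:count}.
\end{proof}

\subsubsection{Proof of Lemma \ref{l:glue}}

Choose $\delta\le1/100$ so small that the probability in Lemma \ref{l:tips} is at most $\varepsilon$, and set $r_0=\delta^{-3}$. Put $\rho=r_j$ and $R=r_k\ge100\rho$. Move the origin to $x$. The window becomes a square $Q\supset\bar B_{10R}$, whose left and right sides we call $S_+$ and $S_-$. To a point $z$ we attach a small disc and a larger {\bf gate}:
\[
b(z)=\bar B(z,\delta^3|z|),\qquad G(z)=\bar B(z,2\delta^2|z|).
\]

\step1{Fixing the gates} Let $z_\pm$ and $w_\pm$ be points such that
\begin{equation}\label{e:apart}
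|z_\pm|=(1-\delta^2)\rho,\quad|z_+-z_-|\ge\delta\rho,\qquad|w_\pm|=(1+\delta^2)R,\quad|w_+-w_-|\ge\delta R .
\end{equation}
Define two increasing and two decreasing events as follows.
\begin{itemize}
\item[$I_{\rm in}$:] for each sign, an occupied path in $\Ann(r_0,(1-\delta^2)\rho)$ joins $\partial B_{r_0}$ to $b(z_\pm)$.
\item[$I_{\rm out}$:] for each sign, an occupied path in $Q\setminus B_{(1+\delta^2)R}$ joins $S_\pm$ to $b(w_\pm)$.
\item[$J_{\rm in}$:] no occupied path in $\Ann(r_0,\rho)$ joins $G(z_+)$ to $G(z_-)$.
\item[$J_{\rm out}$:] no occupied path in $Q\setminus B_R$ joins $S_+\cup G(w_+)$ to $S_-\cup G(w_-)$.
\end{itemize}
We claim that, for some deterministic points satisfying \eqref{e:apart},
\begin{equation}\label{e:gates}
\P(I_{\rm in}\cap J_{\rm in})\gtrsim\delta^6(a_j-\varepsilon a_{j-1})_+,\qquad\P(I_{\rm out}\cap J_{\rm out})\gtrsim\delta^6(p_k-\varepsilon p_{k+1})_+ .
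\end{equation}

The inner collar at radius $\rho$ is independent of the event defining $a_{j-1}$ (the sure event if $j=1$). So, with probability at least $a_j-\varepsilon a_{j-1}$, this collar is good and $\Ann(r_0,\rho)$ has two distinct crossing clusters $C_\pm$. Suppose that this happens. Follow a path in $C_\pm$ from $\partial B_{r_0}$ until it first hits $\Gamma$. Its last portion lies in a crossing cluster of $A'$. The tip $\tau_\pm$ of that cluster belongs to $C_\pm$, and an occupied path in $\Ann(r_0,(1-\delta^2)\rho)$ joins it to $\partial B_{r_0}$. The two tips lie in different clusters of $A$, both of which reach $\partial B_{\rho/4}$. The second annulus in \eqref{e:two} therefore forces $|\tau_+-\tau_-|>2\delta\rho$.

Fix in advance at most $7\delta^{-3}$ points $z\in\Gamma$ whose discs $b(z)$ cover $\Gamma$. Among them, pick $z_\pm$ with $\tau_\pm\in b(z_\pm)$. Then $z_\pm$ satisfy \eqref{e:apart}, the event $I_{\rm in}$ occurs, and $G(z_\pm)\subset B(\tau_\pm,3\delta^2\rho)$. An occupied path in $\Ann(r_0,\rho)$ between the two gates would cross the first annulus in \eqref{e:two} around each tip, and it would do so within $A$. By isolation, it would lie in both $C_+$ and $C_-$, which is impossible. So $J_{\rm in}$ occurs. A union bound over the pairs $(z_+,z_-)$ gives the first inequality in \eqref{e:gates}.

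For the second, the outer collar at radius $R$ is independent of the pivotality of $B_{10R}$. So, with probability at least $p_k-\varepsilon p_{k+1}$, it is good and $B_R$ is pivotal. Let $C_\pm$ now be the union of the components of $(\Occ\cap Q)\setminus B_R$ that meet $S_\pm$. These two sets are disjoint. Following paths from $S_\pm$ to $\Gamma$, we obtain tips $\tau_\pm\in C_\pm$ and points $w_\pm$ exactly as before, and $I_{\rm out}$ occurs. A path violating $J_{\rm out}$ would again lie in both $C_+$ and $C_-$. This proves \eqref{e:gates}.

Choose complex coordinates whose real axis is the perpendicular bisector of $w_+$ and $w_-$, with $w_+$ in the upper half-plane. The square $Q$ may now be tilted, which is harmless. The probability of $I_{\rm in}\cap J_{\rm in}$ is unchanged if the pair $z_\pm$ is rotated about the origin. We may thus assume that $z_-=\bar z_+$ and that $z_+$ lies in the upper half-plane. By \eqref{e:apart},
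\begin{equation}\label{e:angle}
\operatorname{Im}z\ge\delta|z|/3\qquad\text{for }z\in\{z_+,w_+\}.
\end{equation}
In particular, no gate meets the real axis. Put $I=I_{\rm in}\cap I_{\rm out}$ and $J=J_{\rm in}\cap J_{\rm out}$. The inner and outer events are independent, so
\begin{equation}\label{e:IJ}
\P(I\cap J)\gtrsim\delta^{12}(a_j-\varepsilon a_{j-1})_+(p_k-\varepsilon p_{k+1})_+ .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8]
\draw[blue,very thick] (0,0) circle (1.2);
\draw[blue,very thick] (0,0) circle (3.6);
\draw[blue,very thick] (1.2,0)--(3.6,0);
\draw[blue,very thick] (-1.2,0)--(-3.6,0);
\foreach \s in {1,-1}{
\begin{scope}[yscale=\s]
\filldraw[fill=white,draw=gray] (45:1.1) circle (.25);
\filldraw[fill=white,draw=gray] (140:3.75) circle (.4);
\draw[very thick] (45:1.1)--(45:1.8) arc (45:90:1.8) --(90:2.8) arc (90:140:2.8) --(140:3.75);
\draw[dashed] (70:.2) to[bend left] (45:1.1);
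\draw[dashed] (140:3.75) to[bend left=15] (-5.2,2.8);
\end{scope}}
\draw (0,0) circle (.2);
\node at (-.62,0) {\scriptsize $B_{r_0}$};
\node at (.45,2.35) {$\gamma_+$};
\node at (.45,-2.35) {$\gamma_-$};
\node[blue] at (-2.4,.3) {$\omega$};
\node at (1.75,.65) {\scriptsize $G(z_+)$};
\node at (-3.1,3.15) {\scriptsize $G(w_+)$};
\node[left] at (-5.2,2.8) {\small to $S_+$};
\node[left] at (-5.2,-2.8) {\small to $S_-$};
\node[right] at (3.6,0) {\small $\partial B_R$};
\end{tikzpicture}
\caption{The wall (blue), the four gates and the two wires, not to scale. The dashed paths are provided by the event $I$.}
\label{f:glue}
\end{figure}

\step2{The wall and the wires} The {\bf wall} $\omega$ is the set
\[
\partial B_\rho\cup\partial B_R\cup[-R,-\rho]\cup[\rho,R]
\]
with the four gates removed; see Figure \ref{f:glue}. The {\bf wire} $\gamma_+$ is the following curve in the upper half-plane. It runs radially from $z_+$ to $\partial B_{2\rho}$, along that circle to $2i\rho$, up the imaginary axis to $iR/2$, along $\partial B_{R/2}$ to the ray through $w_+$, and radially to $w_+$. The wire $\gamma_-$ is its mirror image in the real axis.

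Let $u(z)=|z|/100$ if $z\in\Ann(4\rho,R/4)$, and $u(z)=\delta^3|z|$ otherwise. Cover the wall by discs $\bar B(z,u(z))$ centred on the wall. Cover the wires by such discs centred on the wires, including $b(z_\pm)$ and $b(w_\pm)$. All radii are at least $1$. Within $\Ann(4\rho,R/4)$ there are only four radial segments to cover, so the total number of discs can be taken to be
\begin{equation}\label{e:discs}
N\le C\delta^{-3}+C(k-j),\qquad\text{with }C\text{ absolute}.
\end{equation}
Triple all the radii. Let $U$ be the union of the enlarged wire discs, and $V$ the union of the enlarged wall discs. We check three properties.

\begin{enumerate}[(a)]
\item \emph{$U$ and $V$ are disjoint.} Let $z$ lie on a wire, let $z'\in\omega$, and put $d=\max\{|z|,|z'|\}$. If one of the two points lies in $\Ann(4\rho,R/4)$, or if their moduli differ by a factor of at least $2$, then $|z-z'|\ge d/2$. Otherwise $|z-z'|\ge\delta^2d/8$. Indeed, for real $z'$ this follows from \eqref{e:angle}, which holds all along $\gamma_+$. If $z'$ is on one of the two circles, then $z$ is on the ray through the centre of a gate, and that ray meets the circle at distance at least $\delta^2|z'|/2$ from $z'$. In all cases $|z-z'|>3u(z)+3u(z')$.
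\item \emph{$I$ does not depend on $\eta\cap V$.} Since $4\delta^3<\delta^2$, the quadrupled wall discs lie strictly between the circles of radii $(1-\delta^2)\rho$ and $(1+\delta^2)R$.
\item \emph{$J$ does not depend on $\eta\cap U$.} A path violating $J$ has a subpath that violates $J$ and avoids the interiors of the gates. A quadrupled wire disc that meets $\bar B_\rho$ lies within distance $(\delta^2+10\delta^3)\rho$ of $z_+$ or $z_-$, hence in the interior of a gate. The same holds, with $R$ and $w_\pm$, for one that meets $Q\setminus B_R$.
\end{enumerate}

\step3{The cost of the construction} Let $E_U$ be the event that each wire disc $\bar B(z,u)$ is surrounded by an occupied circuit in $B(z,2u)\setminus\bar B(z,u)$. Let $E_V$ be the corresponding event for the wall discs and vacant circuits. Then $E_U$ is increasing and determined by $\eta\cap U$, while $E_V$ is decreasing and determined by $\eta\cap V$.

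Given $\eta\setminus U$, the event $I\cap J\cap E_V$ is increasing, by (a) and (c). Given $\eta\setminus V$, the event $I\cap J$ is decreasing, by (b). The FKG inequality and \eqref{e:circuit} thus give
\begin{equation}\label{e:cost}
\begin{split}
\P(I\cap J\cap E_V\cap E_U)&\ge\P(I\cap J\cap E_V)\,\P(E_U)\\
&\ge\P(I\cap J)\,\P(E_V)\,\P(E_U)\ge c_0^N\,\P(I\cap J).
\end{split}
\end{equation}

\step4{On $I\cap J\cap E_U\cap E_V$, the disc $B_{r_0}$ is pivotal} By $I$, there is a path in $Q$ from $S_+$ to $S_-$ within the union of $\Occ$, $\bar B_{r_0}$ and the wire discs. Remove the wire discs one at a time. If the path visits the disc being removed, it meets the surrounding occupied circuit. We then replace its part between the first and last meetings by an arc of that circuit. In the end we obtain a crossing in $\Occ\cup\bar B_{r_0}$.

Suppose that $\Occ\setminus B_{r_0}$ also contains a path in $Q$ from $S_+$ to $S_-$. By $E_V$, this path avoids $\omega$. The two closed sets
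\[
T_\pm=S_\pm\cup G(z_\pm)\cup G(w_\pm)\cup\{z\in\Ann(\rho,R):\pm\operatorname{Im}z\ge0\}
\]
intersect only within $\omega$. So the path has a nontrivial subpath from $T_+\setminus\omega$ to $T_-\setminus\omega$ that avoids $T_+\cup T_-$ except at its endpoints. Since $T_+\cup T_-\supset\Ann(\rho,R)$, this subpath lies in $\Ann(r_0,\rho)$ or in $Q\setminus B_R$. In the first case it joins $G(z_+)$ to $G(z_-)$. In the second it joins $S_+\cup G(w_+)$ to $S_-\cup G(w_-)$. Both cases contradict $J$.

Hence $p_0$ is at least the left-hand side of \eqref{e:cost}. By \eqref{e:IJ} and \eqref{e:discs}, the lemma holds with $K_0=c_0^{-C}$. \qed

\subsection{Pivotal discs --- proof of Proposition \ref{p:piv}}\label{ss:piv}

\noindent\underline{\textit{Proof of \eqref{e:many}}:}
Let $\mathcal C$ be the union of the left side $S$ of $W_L$ and the clusters of $W_L$ that meet it. Let $Z$ be the closed $1$-neighbourhood of $\mathcal C$. We apply Lemma \ref{l:block} to the finite sets $\xi$ whose discs all meet $W_L$ and for which $S\cup(\Occ(\xi)\cap W_L)$ is connected, with $Z(\xi)$ the closed $1$-neighbourhood of the latter set. The only block is $\eta\cap Z$. We may therefore assume that $\eta\setminus Z=\eta'\setminus Z$, where $\eta'$ is a copy of $\eta$ independent of $\mathcal C$.

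Let $E$ be the event that $\mathcal C$ contains a top-bottom crossing of $[-L/4,0]\times[-L,L]$ and lies in $\{\operatorname{Re}z\le L/4\}$. It occurs if that rectangle has an occupied top-bottom crossing, $[-L,0]\times[-L,L]$ has an occupied L-R crossing, and $[L/8,L/4]\times[-L,L]$ has a vacant top-bottom crossing. Thus $\P(E)\gtrsim1$, by RSW, FKG and independence.

Fix $\mathcal C$ such that $E$ holds. For $x\in W_{L/3}$, consider two increasing events for $\eta'$:
\begin{align*}
H_x&=\{\Occ(\eta'\setminus Z)\cap W_L\text{ joins the right side of }W_L\text{ to }\bar B(x,r)\},\\
H_x'&=\{\Occ(\eta')\text{ crosses }x+\Ann(r,L/2)\}.
\end{align*}
With probability $\gtrsim1$, the set $\Occ(\eta')$ contains an L-R crossing of $[-L,L]\times[-L/4,L/4]$. In that case, take distinct points $y_1,\dots,y_k\in\eta'$ whose discs, intersected with this rectangle, form a chain from its right side to its left side. Then $y_1\notin Z$ and $y_k\in Z$. Let $y_j$ be the first point in $Z$.

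The earlier discs avoid $\mathcal C$, so that part of the chain stays in $\{\operatorname{Re}z\ge-L/4\}$. The disc of $y_j$ meets both that part and $\mathcal C$, whence $y_j\in W_{L/4+1}$. For every $x\in B(y_j,r-1)\subset W_{L/3}$, the points $y_1,\dots,y_{j-1}$ realize $H_x$ and the points $y_j,\dots,y_k$ realize $H_x'$. Moreover, $\bar B(x,r)$ meets $\mathcal C$. By the BK inequality and \eqref{e:onearm},
\begin{align*}
r^2&\lesssim\int_{W_{L/3}}\one\{\bar B(x,r)\cap\mathcal C\ne\emptyset\}\,\P(H_x\circ H_x'\mid\mathcal C)\,\md x\\
&\lesssim(r/L)^\theta\int_{W_{L/3}}\one\{\bar B(x,r)\cap\mathcal C\ne\emptyset\}\,\P(H_x\mid\mathcal C)\,\md x .
\end{align*}
On $E$ we have $f_L(\eta)=-1$. If in addition $\bar B(x,r)$ meets $\mathcal C$ and $H_x$ occurs, then $B(x,r)$ is pivotal for $\eta$. Taking the expectation over $E$ proves \eqref{e:many}.

\medskip
\noindent\underline{\textit{Proof of \eqref{e:micro}}:}
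Put $B=B(x,r_0)$, $\Lambda=B(x,r_0+1)$ and $\zeta=\eta\setminus\Lambda$. Let $X=\P(B\text{ is pivotal}\mid\zeta)$. The event that $\Occ\cup\bar B$ contains an L-R crossing and the event $\{\bar B\subset\Occ(\eta\cap\Lambda)\}$ are increasing, and together they imply $f_L=1$. The second has a fixed positive probability. So the FKG inequality gives $\P(f_L=1\mid\zeta)\gtrsim X$.

If $X>0$, then $f_L(\zeta)=-1$, because $\Occ(\zeta)\subseteq\Occ\setminus B$. In that case $\P(f_L=-1\mid\zeta)\ge e^{-\lambda|\Lambda|}$. Consequently $\Var(f_L\mid\zeta)\gtrsim X$, and Lemma \ref{l:var} yields
\[
p_x(r_0)=\E X\lesssim v(\one_\Lambda)\le\lambda\int_{B(x,r_0+1)}\E[(D_yf_L)^2]\,\md y .
\]
Integrating over $x\in W_{L/3}$ gives \eqref{e:micro}. \qed

\subsection{Shrinking the window --- proof of Proposition \ref{p:window}}\label{ss:window}

Fix a type, occupied or vacant. Let $w,h\in[L,2L]$ and $s=2\ell$. Let $E_0$ be the event that $[0,w]\times[0,h]$ has an L-R crossing of this type and $[0,w+s]\times[0,h]$ has none. We claim that $\P(E_0)\lesssim\ell/L$.

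For integers $0\le k\le w/(2s)$, let $E_k$ be the translate of $E_0$ by $(ks,0)$. On $E_k$, some component of the given type in the strip $\R\times[0,h]$ meets the vertical lines with abscissae $ks$ and $w+ks$, but not the one with abscissa $w+(k+1)s$. Different values of $k$ require different components, and each of these contains an L-R crossing of $A=[w/2,w]\times[0,h]$.

There are at most $N_A+1$ such components. This is clear in the occupied case. In the vacant case it follows from duality, since an occupied crossing of $A$ lies between any two vacant crossings in different components. By stationarity, \eqref{e:count} and the RSW bound,
\[
\frac w{2s}\,\P(E_0)\le\sum_k\P(E_k)\le\E N_A+1\lesssim1,
\]
which proves the claim.

Now compare both $W_L$ and $W_{L-\ell}$ with the rectangle $[-L+\ell,L-\ell]\times[-L,L]$. The occupied L-R crossing event of this rectangle differs from that of $W_L$ with probability $\lesssim\ell/L$, by the occupied case of the claim. It differs from that of $W_{L-\ell}$ with probability $\lesssim\ell/L$, by duality and the vacant case rotated by $\pi/2$. In both comparisons the events are nested, so only their probabilities matter and the rectangles may be translated freely. \qed

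\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ABGM} D.~Ahlberg, E.~Broman, S.~Griffiths and R.~Morris. Noise sensitivity in continuum percolation. \emph{Israel J. Math.} 201, 2014.

\bibitem{ATT} D.~Ahlberg, V.~Tassion and A.~Teixeira. Sharpness of the phase transition for continuum percolation in $\R^2$. \emph{Probab. Theory Related Fields} 172, 2018.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90, 1999.

\bibitem{vdB} J.~van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.} 33, 1996.

\bibitem{BPY} C.~Bhattacharjee, G.~Peccati and D.~Yogeshwaran. Spectra of Poisson functionals and applications in continuum percolation. arXiv:2407.13502, 2024.

\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343, 2016.

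\bibitem{GNQ} Y.~Gao, P.~Nolin and W.~Qian. Percolation of discrete GFF in dimension two I. Arm events in the random walk loop soup. arXiv:2409.16230, 2024.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm. The Fourier spectrum of critical percolation. \emph{Acta Math.} 205, 2010.

\bibitem{GMM} L.~Gassmann, I.~Manolescu and M.~Mohanarangan. Generic arm separation for planar percolation models. arXiv:2611.26458, 2026.

\bibitem{HP} C.~Houdr\'e and V.~P\'erez-Abreu. Covariance identities and inequalities for functionals on Wiener and Poisson spaces. \emph{Ann. Probab.} 23, 1995.

\bibitem{Kes} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109, 1987.

\bibitem{LPY} G.~Last, G.~Peccati and D.~Yogeshwaran. Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180, 2021.

\bibitem{LP11} G.~Last and M.~D.~Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150, 2011.

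\bibitem{LP17} G.~Last and M.~D.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MS} I.~Manolescu and L.~V.~Santoro. Widths of crossings in Poisson Boolean percolation. arXiv:2211.11661, 2022.

\bibitem{Wer} W.~Werner. Lectures on two-dimensional critical percolation. arXiv:0710.0856, 2007.

\end{thebibliography}

\end{document}
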